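\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\ttl}{\tilde{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eql}[1]{\overset{(#1)}{=}}
\newcommand{\leql}[1]{\overset{(#1)}{\leq}}
\newcommand{\ER}{Erd\H{o}s-R\'{e}nyi }

\title{A short proof of exact alignment recovery for correlated \ER graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cullina and Kiyavash proved that the hidden vertex correspondence between two sparse, correlated \ER graphs can be recovered exactly once their intersection has average degree $\log n+\omega(1)$.
We give a short, self-contained proof of this theorem under a weaker correlation hypothesis.
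The proof uses the eigenvalues of a $2\times 2$ matrix and one change of measure, and it has no case analysis.
\end{abstract}

To align two graphs is to pair up their vertices so that as many edges as possible coincide.
The task arises, for example, when an anonymized social network is compared with a public one \cite{ns09}.
Pedarsani and Grossglauser \cite{pg11} asked when a planted alignment of two correlated random graphs can be identified, with no limit on computation.
For sparse graphs, Cullina and Kiyavash \cite{ck16,ck17} found the answer: the threshold is the one at which isolated vertices disappear from the intersection of the two graphs.

The impossibility half of their result has a brief proof.
The achievability half is much harder, because the direct union bound over wrong alignments loses a factor of two in the average degree.
In this paper we remove that loss with a single change of measure.
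For an alignment that misplaces $k$ of the $n$ vertices, we multiply the weight of every common edge by $\exp(2k/n)$.
The resulting estimate is sharp enough for every $k$ and for every density that the theorem allows.

\section{Model}
\subsection{The alignment recovery problem}
Let $G_a$ and $G_b$ be random graphs with vertex set $[n]=\{0,\dots,n-1\}$, and let $\Pi$ be an independent, uniformly distributed permutation of $[n]$.
Renaming each vertex $i$ of $G_a$ as $\Pi(i)$ produces a graph $G_c$.
An estimator sees $(G_c,G_b)$, and it succeeds if it outputs $\Pi$.

\subsection{Correlated \ER graphs}
We identify a graph with its edge indicator function on $\binom{[n]}{2}$.
Let $\bfp=(p_{ij})$ be a probability distribution on $\{0,1\}^2$, which may depend on $n$.
We write $(G_a,G_b)\sim ER(n,\bfp)$ when the labels $(G_a(e),G_b(e))$ of the vertex pairs $e$ are independent with distribution $\bfp$.
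The intersection $G_a\wedge G_b$ is then an \ER graph with edge probability $p_{11}$.
The correlation between the two graphs is nonnegative exactly when $p_{01}p_{10}\leq p_{00}p_{11}$.
We measure its strength by
\[
D(\bfp)=\left(\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}}\right)^2 .
\]

\subsection{Results}
In each theorem, $(G_a,G_b)\sim ER(n,\bfp)$ and $n\to\infty$.
The maximum a posteriori (MAP) estimator is described in Section~\ref{section:map}.

\begin{theorem}
\label{thm:main}
Suppose that
\begin{align}
p_{11} &\geq \frac{\log n+\omega(1)}{n}, \label{degree}\\
p_{11}+p_{01}+p_{10} &\leq \mathcal{O}\left(\frac{1}{\log n}\right), \label{sparse}\\
\frac{p_{01}p_{10}}{p_{00}p_{11}} &\leq \mathcal{O}\left(\frac{1}{(\log n)^2}\right). \label{corr}
\end{align}
Then the MAP estimator succeeds with probability $1-o(1)$.
\end{theorem}

The main theorem of \cite{ck17} has the same hypotheses, except that \eqref{corr} is required with $(\log n)^3$ in place of $(\log n)^2$.
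It is therefore a special case of Theorem~\ref{thm:main}.

Two further results of \cite{ck16,ck17} follow quickly from the same lemmas, so we include them.
Neither is used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[Converse bound]
\label{thm:converse}
Suppose that $p_{01}p_{10}<p_{00}p_{11}$ and $np_{11}\leq\log n-\omega(1)$.
Then every estimator has success probability $o(1)$.
\end{theorem}

\begin{theorem}
\label{thm:dense}
Suppose that $p_{01}p_{10}<p_{00}p_{11}$ and $nD(\bfp)\geq 2\log n+\omega(1)$.
Then the MAP estimator succeeds with probability $1-o(1)$.
\end{theorem}

\section{Preliminaries}
\subsection{Notation}
Let $t=\binom{n}{2}$, and let $|g|$ be the number of edges of a graph $g$.
We write $P_{\bfp}$ for probability under $ER(n,\bfp)$, and
\[
P_{\bfp}(g,h)=\prod_{e} p_{g(e),h(e)}
\]
for the probability of the outcome $(g,h)$.

A permutation $\pi$ of $[n]$ induces the permutation $l(\pi):\{i,j\}\mapsto\{\pi(i),\pi(j)\}$ of the vertex pairs.
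When $\pi$ is clear from context, we set $\tau=l(\pi)$ and let
\begin{itemize}
\item $k$ be the number of vertices moved by $\pi$,
\item $t_1$ be the number of pairs fixed by $\tau$,
\item $\ttl=t-t_1$ be the number of pairs moved by $\tau$.
\end{itemize}

\subsection{Graph statistics}
Define
\[
M=|G_a\wedge G_b|,\qquad M_\pi=|(G_a\circ\tau)\wedge G_b| .
\]
These count the common edges under the true alignment and under the alignment that differs from it by $\pi$.
More common edges make an outcome more likely, in the following sense.

\begin{lemma}
\label{lemma:monotone}
Let $p_{01}p_{10}\leq p_{00}p_{11}$.
If $|g'|=|g|$ and $|g'\wedge h|\geq|g\wedge h|$, then $P_{\bfp}(g',h)\geq P_{\bfp}(g,h)$.
\end{lemma}
\begin{IEEEproof}
Let $j=|g'\wedge h|-|g\wedge h|$.
Replacing $g$ by $g'$ does not change the number of edges of either graph.
So the labels $(1,1)$ and $(0,0)$ each occur $j$ more times, and the labels $(0,1)$ and $(1,0)$ each occur $j$ fewer times.
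Hence $P_{\bfp}(g,h)=c\,(p_{01}p_{10})^j$ and $P_{\bfp}(g',h)=c\,(p_{00}p_{11})^j$ with the same $c\geq0$, where $0^0=1$.
\end{IEEEproof}

\subsection{MAP estimation}
\label{section:map}
Give each permutation $\sigma$ the score $|(G_c\circ l(\sigma))\wedge G_b|$, and output a permutation of maximum score, breaking ties uniformly at random.
The posterior probability that $\Pi=\sigma$ is proportional to $P_{\bfp}(G_c\circ l(\sigma),G_b)$.
By Lemma~\ref{lemma:monotone}, this rule is a MAP estimator whenever the correlation is nonnegative.

Since $G_c=G_a\circ l(\Pi^{-1})$, the score of $\Pi\circ\pi$ is $M_\pi$.
Thus the estimator can fail only if $M_\pi\geq M$ for some $\pi\neq\id$.
For every real $m$, its error probability is therefore at most
\begin{equation}
P_{\bfp}[M<m]+\sum_{\pi\neq\id}P_{\bfp}[M_\pi\geq M\geq m]. \label{error}
\end{equation}

\subsection{Proof outline}
The proof of Theorem~\ref{thm:main} has two steps.
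\begin{itemize}
\item Lemma~\ref{lemma:trace} shows that $P_{\bfp}[M_\pi\geq M]\leq\exp(-\ttl D(\bfp))$ for every nonnegatively correlated $\bfp$.
\item Lemma~\ref{lemma:tilt} applies this bound to a second distribution, in which common edges are more likely, and transfers the result back to $\bfp$ on the event $M\geq m$.
\end{itemize}

The choice of the second distribution has a simple explanation.
There are at most $n^k$ permutations that move $k$ vertices, so we want each to contribute about $\exp(-knp_{11})$ to \eqref{error}.
The first step gives about $\exp(-k(n-k/2)p_{11})$, which is too large when $k$ is comparable to $n$.
Multiplying the weight of each common edge by $w\geq 1$ turns the bound into roughly
\[
w^{-m}\exp\big((wt_1-t)p_{11}\big).
\]
We have $t_1\approx(1-k/n)^2t$, so the choice $w=\exp(2k/n)$ makes the second factor harmless.
With $m\approx tp_{11}$, the first factor is about $\exp(-knp_{11})$, as required.

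\subsection{Related work}
The closest work is the original proof of Cullina and Kiyavash \cite{ck17}, and we take several things from it.
The bound in Lemma~\ref{lemma:trace} is theirs.
They derive it from bijective identities for generating functions, which lead to the same comparison of long cycles with cycles of length two.
They also identified atypically small values of $M$ as the reason that the union bound fails, and they reweight $p_{11}$ within one of their estimates.

Their argument conditions on $M$, and then on the number of common edges among the moved pairs.
It compares a hypergeometric distribution with a binomial one.
It also separates typical from atypical values of the second count, small from large $k$, and small from large $p_{11}$.
Lemma~\ref{lemma:tilt} replaces all of these steps.
Zhang, Wang, Wang, and Wang \cite{zwww} extended the original method to graphs with vertex attributes, keeping the $(\log n)^{3}$ hypothesis.

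Wu, Xu, and Yu \cite{wxy22} proved that $nD(\bfp)\geq(1+\epsilon)\log n$ suffices in the symmetric subsampling model, for any fixed $\epsilon>0$.
Their theorem covers dense graphs, but not the additive $\omega(1)$ window of Theorem~\ref{thm:main}.
They use different arguments for permutations near to and far from the truth, and the latter requires concentration over all sets of fixed points.
The $k$-core estimator \cite{ckmp,rs23} gives another route to exact recovery, provided that the intersection graph has large enough minimum degree.
That condition fails just above the threshold, where vertices of degree one remain.

Our tools are standard.
The first inequality in the proof of Lemma~\ref{lemma:trace} is the Bhattacharyya bound of channel coding \cite{gallager}.
Traces of matrix powers were used to evaluate sums over cycles of vertex pairs by Wu, Xu, and Yu \cite{wxy22,wxy23}, and Hall and Massouli\'{e} \cite{hm} evaluated similar sums by recurrences.
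Exponential change of measure is the basic device of large deviations.
Our contribution is to apply it to all vertex pairs, including those that $\tau$ fixes, with a strength that depends on $k$.
Then the one event $M\geq m$ serves for every permutation.

When $p_{01}=p_{10}=0$, Theorem~\ref{thm:main} reduces to the sparse case of Wright's theorem \cite{wright} that a random graph above the connectivity threshold has no nontrivial automorphism.

\section{Graphs and cycles}
The following lemma is the only place where the lengths of the cycles of $\tau$ appear.

\begin{lemma}
\label{lemma:trace}
Let $p_{01}p_{10}\leq p_{00}p_{11}$. For every permutation $\pi$,
\[
P_{\bfp}[M_\pi\geq M]\leq\exp\left(-\ttl D(\bfp)\right).
\]
\end{lemma}
\begin{IEEEproof}
Let $R$ be the $2\times2$ matrix with entries $R_{ij}=\sqrt{p_{ij}}$, and let $K=RR^{\top}$.
Then
\begin{align*}
P_{\bfp}[M_\pi\geq M]
&\leql{a}\sum_{g,h}\sqrt{P_{\bfp}(g,h)\,P_{\bfp}(g\circ\tau,h)}\\
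&=\sum_{g,h}\prod_e R_{g(e),h(e)}R_{g(\tau(e)),h(e)}\\
&\eql{b}\sum_g\prod_e K_{g(e),g(\tau(e))}\\
&\eql{c}\prod_{\text{cycles $C$ of $\tau$}}\tr K^{|C|}.
\end{align*}
Step $(a)$ holds because, by Lemma~\ref{lemma:monotone}, every outcome $(g,h)$ in the event satisfies $P_{\bfp}(g,h)\leq P_{\bfp}(g\circ\tau,h)$.
In $(b)$ we sum over each $h(e)$ separately.
In $(c)$ we sum over the values of $g$ on each cycle separately.

The matrix $K$ is positive semidefinite, with $\tr K=\sum_{i,j}p_{ij}=1$ and $\det K=(\det R)^2=D(\bfp)$.
In particular, each fixed pair contributes a factor of $1$.
If $\lambda_1,\lambda_2\geq0$ are the eigenvalues of $K$, then for $\ell\geq2$,
\begin{align*}
\tr K^{\ell}=\lambda_1^{\ell}+\lambda_2^{\ell}
&\leq(\lambda_1^2+\lambda_2^2)^{\ell/2}\\
&=(1-2D(\bfp))^{\ell/2}\leq\exp(-\ell D(\bfp)).
\end{align*}
The lengths of the cycles with $\ell\geq2$ add up to $\ttl$.
\end{IEEEproof}

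\section{Achievability theorems}
\subsection{Permutations}
At most $\binom{n}{k}k!\leq n^k$ permutations move exactly $k$ vertices, and none moves exactly one.
Hence, whenever $\gamma\geq\log n+\omega(1)$,
\begin{equation}
\sum_{\pi\neq\id}\exp(-k\gamma)\leq\sum_{k\geq2}\big(n\exp(-\gamma)\big)^k=o(1). \label{union}
\end{equation}

A moved pair contains a moved vertex, so
\begin{equation}
\ttl\leq kn. \label{moved}
\end{equation}
A fixed pair either consists of two fixed vertices or is a cycle of length two in $\pi$.
Therefore
\[
t_1\leq\binom{n-k}{2}+\frac{k}{2}\leq\left(1-\frac{k}{n}\right)^2t+\frac{k}{2}.
\]
Using $1-k/n\leq\exp(-k/n)$ and $\exp(2)<8$, we obtain
\begin{equation}
\exp(2k/n)\,t_1\leq t+4k. \label{fixed}
\end{equation}

\subsection{Achievability without sparsity}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:dense}]
Each moved vertex lies in at least $n-2$ moved pairs, so $\ttl\geq k(n-2)/2$.
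Take $m=0$ in \eqref{error}, and apply Lemma~\ref{lemma:trace} and \eqref{union} with $\gamma=(n-2)D(\bfp)/2\geq\log n+\omega(1)$.
\end{IEEEproof}

\subsection{Achievability at the threshold}
\begin{lemma}
\label{lemma:tilt}
Let $p_{11}>0$ and $p_{01}p_{10}\leq p_{00}p_{11}$, and define $\epsilon\in[0,1]$ by
\begin{equation}
\frac{D(\bfp)}{(1+7p_{11})^2}=(1-\epsilon)p_{11}. \label{eps}
\end{equation}
For every permutation $\pi$ and every real $m$,
\[
P_{\bfp}[M_\pi\geq M\geq m]\leq\exp(-k\gamma),
\]
where $\gamma=2m/n-8\epsilon np_{11}-4$.
\end{lemma}
\begin{IEEEproof}
Let $w=\exp(2k/n)$ and $u=1+(w-1)p_{11}$.
Then $1\leq w<8$ and $u\leq1+7p_{11}$.
Define a probability distribution $\bfq$ by
\[
\begin{pmatrix}q_{00}&q_{01}\\q_{10}&q_{11}\end{pmatrix}
=\frac{1}{u}\begin{pmatrix}p_{00}&p_{01}\\p_{10}&wp_{11}\end{pmatrix}.
\]
Because $w\geq1$, we have $q_{01}q_{10}\leq q_{00}q_{11}$ and
\begin{align}
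D(\bfq)&=u^{-2}\left(\sqrt{wp_{00}p_{11}}-\sqrt{p_{01}p_{10}}\right)^2\nonumber\\
&\geq u^{-2}wD(\bfp)\geq(1-\epsilon)wp_{11}. \label{Dq}
\end{align}
Every outcome satisfies $P_{\bfp}(g,h)=w^{-|g\wedge h|}u^tP_{\bfq}(g,h)$.
Consequently,
\begin{align*}
&P_{\bfp}[M_\pi\geq M\geq m]\\
&\quad\leq w^{-m}u^t\,P_{\bfq}[M_\pi\geq M]\\
&\quad\leql{a} w^{-m}\exp\big(t(w-1)p_{11}-\ttl(1-\epsilon)wp_{11}\big)\\
&\quad\eql{b} w^{-m}\exp\big((wt_1-t)p_{11}+\epsilon w\ttl p_{11}\big)\\
&\quad\leql{c}\exp\left(-\frac{2km}{n}+4k+8\epsilon knp_{11}\right).
\end{align*}
Step $(a)$ combines $u\leq\exp((w-1)p_{11})$, Lemma~\ref{lemma:trace} for $\bfq$, and \eqref{Dq}.
Step $(b)$ substitutes $t_1=t-\ttl$.
Step $(c)$ uses \eqref{fixed} with $p_{11}\leq1$, and \eqref{moved} with $w<8$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We bound \eqref{error} with
\[
m=\left(1-\frac{1}{\log n}\right)tp_{11}.
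\]
The variable $M$ is binomial, with mean $tp_{11}$ and variance at most $tp_{11}$.
By Chebyshev's inequality and \eqref{degree},
\[
P_{\bfp}[M<m]\leq\frac{(\log n)^2}{tp_{11}}=o(1).
\]

For large $n$, condition \eqref{corr} gives $p_{01}p_{10}<p_{00}p_{11}$, so Lemma~\ref{lemma:tilt} applies.
By \eqref{sparse} and \eqref{corr}, the quantity $\epsilon$ in \eqref{eps} satisfies
\[
1-\epsilon=\frac{p_{00}}{(1+7p_{11})^2}\left(1-\sqrt{\frac{p_{01}p_{10}}{p_{00}p_{11}}}\right)^2=1-\mathcal{O}\left(\frac{1}{\log n}\right).
\]
Also, $2m/n=(1-1/n)(1-1/\log n)\,np_{11}$.
So there is a constant $C$ such that, for large $n$,
\[
\gamma\geq\left(1-\frac{C}{\log n}\right)np_{11}-4\geq\log n+\omega(1),
\]
where the last step uses \eqref{degree}.
By Lemma~\ref{lemma:tilt} and \eqref{union}, the sum in \eqref{error} is $o(1)$.
\end{IEEEproof}

\section{Proof of Converse}
The argument in this section is that of \cite{ck16,ck17}.

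\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
No estimator has a higher success probability than the MAP estimator, so we consider only that one.
Let $I$ be the number of isolated vertices of $G_a\wedge G_b$.
If $\pi$ moves only these vertices, then $\tau$ fixes every common edge, and so $M_\pi\geq M$.
Thus at least $I!$ permutations score as well as $\Pi$ or better, and the success probability is at most $\E[1/I!]$.

It remains to check that $I\to\infty$ in probability.
The hypothesis on $p_{11}$ gives $\E[I]=n(1-p_{11})^{n-1}\to\infty$.
Moreover,
\[
\E[I(I-1)]=n(n-1)(1-p_{11})^{2n-3}\leq\frac{\E[I]^2}{1-p_{11}}.
\]
Hence the variance of $I$ is $o(\E[I]^2)$, and Chebyshev's inequality finishes the proof.
\end{IEEEproof}

\end{document}
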